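\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Topological charge of an arbitrary band node from the
center-of-mass motion of uncalibrated wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what the center of mass of a wave packet in an optical
lattice reveals about a band node when neither the Bloch states
nor the initial spinor are known. Two preparations are compared at
momenta surrounding the node. We prove that the ratio of their
complex \emph{Zitterbewegung} amplitudes is a map whose degree is
the difference of the Chern numbers of the two interfering bands.
This holds for any charge, tilt, anisotropy and number of bands,
and for pure or mixed states. Under explicit bounds, finitely many
noisy positions of finite packets give this integer exactly, and
the differences fix the Chern number of every band. One unknown
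preparation is shown to be insufficient. We also obtain a
chirality rule that holds for every linear Weyl point, every
spinor and every evolution time.
\end{abstract}
\maketitle

\section{Introduction}

A point where Bloch bands touch in three dimensions can act as a
quantized source of Berry flux. The simplest example is the Weyl
point of a Weyl semimetal (WSM), with charge $\pm1$
\cite{Armitage}. Crystal symmetries also stabilize nodes with
higher charge \cite{Fang} or with more than two bands
\cite{Bradlyn}. Weyl bands have been proposed \cite{Dubcek} and
realized \cite{WangSci} with cold atoms, whose motion can be
imaged directly. For the cubic lattice of Ref.~\cite{Dubcek}, Li
\emph{et al.} \cite{Li} showed that the position of the center of
mass (PCM) of a packet released at a Weyl point gives the
chirality through the sign of $\bar x\bar y\bar z$. Their rule
uses a prescribed spinor and an untilted cone with a known Pauli
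matrix attached to each axis.

Later work concentrated on the \emph{Zitterbewegung} (ZB), whose
operator amplitudes were already known to contain the Berry
connection and curvature \cite{David,Cserti}. Shen \emph{et al.}
obtained the invariants of spin-$J$ and related models from the
sense of ZB at high-symmetry points \cite{Shen}, and Liang
\emph{et al.} expressed the winding number of Dirac points through
the PCM \cite{Liang}. Recently Predin proved that the areal rate
of ZB is proportional to the Berry curvature in two-band systems,
leaving the multiband case open \cite{Predin}. The Chern numbers
in Refs.~\cite{Shen,Predin} are sums of signs attached to known
Dirac points. Other dynamical probes rely on loading a selected
band \cite{Price}, or on pseudospin operations along known axes
\cite{Hauke,Kemp,WangLink,Zhang}.

In this paper, we determine the integer charge of a general node
from the PCM without a model of the node and without calibrating
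the spinor. A ZB amplitude is the product of an interband dipole
and an interband coherence. Both are unknown, but the dipole
cancels when two preparations are compared, and the degree of what
remains does not depend on the preparations. The main results are
Eq.~(\ref{deg}) and its exact finite-data form, Eq.~(\ref{nu}).

Three known ideas enter the argument. Chern numbers can be read
from the singularities of eigenvector components \cite{Kohmoto},
as was recently done with measured eigenvectors \cite{Asapanna}.
Interband matrix elements carry the difference of two Chern
numbers \cite{Ahn,Mera,Hwang}. Sums of plaquette phases are
integers \cite{Berg,Fukui}. What is new here, to our knowledge, is
that the positions of uncalibrated packets supply such data,
together with a guarantee at finite width, time and accuracy.

Section II defines the model. Section III treats the PCM at and
around a node and applies the results to the cubic lattice.
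Section IV concludes. The longer proofs are in the Appendix.

\section{Model}

We consider noninteracting atoms with a smooth $M\times M$ Bloch
Hamiltonian $H(\mathbf k)$ and position operator
$i\nabla_{\mathbf k}$. We set $\hbar$ and the lattice spacing to
one. Let $\Sigma$ be a closed, connected, oriented surface in
momentum space on which the energies $E_1<\dots<E_M$ are
nondegenerate, with smallest gap $\Delta$. It may be a sphere
around a node, or a two-dimensional section of the Brillouin zone
on which $H$ is periodic. In terms of the eigenvectors $u_n$,
\begin{equation}\label{berry}
\begin{split}
\mathbf A_{nm}&=i\langle u_n|\nabla u_m\rangle,\\
\bm\Omega_n&=\nabla\times\mathbf A_{nn}
=i\sum_{m\ne n}\mathbf A_{nm}\times\mathbf A_{mn},
\end{split}
\end{equation}
and the Chern numbers are
$C_n=\frac1{2\pi}\oint_\Sigma\bm\Omega_n\cdot d\mathbf S$. We
write $v_1,v_2,v_3$ for upper bounds on the operator norms of the
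first, second and third derivatives of $H$ along arbitrary unit
vectors. They are finite for hopping of finite range.

For two bands, $H=g_0+\bm\sigma\cdot\mathbf g$ and
$C_-=-C_+=N_{\rm w}$, where the winding number $N_{\rm w}$ is the
degree of $\hat{\mathbf g}=\mathbf g/|\mathbf g|$ on $\Sigma$. The
lattice of Refs.~\cite{Dubcek,Li} has $g_0=0$ and
\begin{equation}\label{lattice}
\mathbf g=(-2J\cos k_y,\,-2J\sin k_x,\,\varepsilon+2J\cos k_z).
\end{equation}
It is a WSM for $|\varepsilon|<2J$ and a band insulator (BI) for
$|\varepsilon|>2J$.

\section{The dynamics of the center of mass}

The atoms start in a Gaussian packet of width $L$ centered at
momentum $\mathbf k$, with spinor density matrix
$\varrho(\mathbf k)$. We call a smooth assignment
$\mathbf k\mapsto\varrho(\mathbf k)$ a \emph{preparation}. It must
be reproducible, but it need not be known, pure or independent of
$\mathbf k$. For two bands we write
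$\varrho=(1+\mathbf s\cdot\bm\sigma)/2$.

The velocity operator is $\nabla H$. Hence the PCM, measured from
its initial value, is
\begin{equation}\label{pcm}
\begin{split}
\bar{\mathbf r}(\mathbf k,t)&=\frac{L^3}{\pi^{3/2}}\int d^3q\,
e^{-L^2q^2}\,{\rm tr}[\varrho(\mathbf k)\mathbf D(\mathbf k+\mathbf q,t)],\\
\mathbf D(\mathbf k,t)&=\int_0^t e^{iHt'}(\nabla H)e^{-iHt'}dt'.
\end{split}
\end{equation}
Put $\omega_{nm}=E_n-E_m$. For $n\ne m$ we have
$\langle u_n|\nabla H|u_m\rangle=i\omega_{nm}\mathbf A_{nm}$, so
the limit $L\to\infty$ takes the familiar form \cite{David}
\begin{equation}\label{zb}
\begin{split}
\mathbf r(\mathbf k,t)={}&t\sum_n\langle u_n|\varrho|u_n\rangle\nabla E_n\\
&+\sum_{n\ne m}(e^{i\omega_{nm}t}-1)\mathbf A_{nm}
\langle u_m|\varrho|u_n\rangle .
\end{split}
\end{equation}

\subsection{The PCM at a node}

The general linear Weyl point is
\begin{equation}\label{linear}
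H=\mathbf v_0\cdot\mathbf k+\bm\sigma\cdot V\mathbf k,\qquad
N_{\rm w}={\rm sgn}\det V,
\end{equation}
with an arbitrary tilt $\mathbf v_0$ and a real invertible matrix
$V$. The trajectory of one centered packet cannot give $N_{\rm w}$
in this generality. If $\mathsf M$ is a reflection with
$\mathsf M\mathbf s=\mathbf s$, then $V$ and $\mathsf MV$ have
opposite chiralities and the same $\bar{\mathbf r}(0,t)$ (see
Appendix A).

The missing information is the response to a small shift of the
packet in momentum. \emph{For every $\mathbf v_0$, $V$, $L$ and
$t>0$, and every constant $\mathbf s\ne0$,}
\begin{equation}\label{screw}
N_{\rm w}={\rm sgn}\big\{[\bar{\mathbf r}(2t)-2\bar{\mathbf r}(t)]
\cdot[\nabla_{\mathbf k}\times\bar{\mathbf r}(t)]\big\}_{\mathbf k=0}.
\end{equation}
This is proved in Appendix A. It extends the chirality measurement
of Ref.~\cite{Li} to all linear cones, including overtilted ones,
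and to an unknown spinor.

For higher charges, centered packets fail even if every spinor is
tried. The nodes
\begin{equation}
H_\pm=(k_x^2-k_y^2)\sigma_x\pm2k_xk_y\sigma_y+k_z\sigma_z
\end{equation}
have $N_{\rm w}=\pm2$. Both are even under
$(k_x,k_y)\to(-k_x,-k_y)$, so $\bar x=\bar y=0$. They are
exchanged by $k_y\to-k_y$, so they have the same $\bar z$. Their
centered trajectories therefore coincide for all spinors, widths
and times. This leads us to place the packets around the node.

\subsection{The PCM around a node}

Fix two bands $n>m$ and record one coordinate of the PCM, say $x$.
We call their ZB line \emph{resolved} at $\mathbf k$ if no other
pair of bands has the frequency $\omega_{nm}$ there. For $M=2$
this is automatic. By Eq.~(\ref{zb}), the coefficient of
$e^{i\omega_{nm}t}$ for a preparation $\varrho_\alpha$ is then
\begin{equation}\label{Z}
Z_\alpha=A^x_{nm}w_\alpha,\qquad
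w_\alpha=\langle u_m|\varrho_\alpha|u_n\rangle .
\end{equation}
Take $p\ge2$ preparations and form the column vectors
$Z=(Z_1,\dots,Z_p)^T$ and $w=(w_1,\dots,w_p)^T$. We call the
preparations \emph{admissible} if
\begin{equation}\label{mu}
\mu=\min_\Sigma|w|>0 .
\end{equation}
This condition is weak. For two bands
$|w_\alpha|=|\mathbf s_\alpha\times\hat{\mathbf g}|/2$, so
\emph{any} two noncollinear Bloch vectors are admissible for
\emph{every} Hamiltonian. For general $M$, almost every pair of
constant pure spinors is admissible (Appendix D).

Let $p=2$. The ratio $R=Z_2/Z_1$ gives the relative amplitude and
the phase lag of two trembling motions. Wherever $Z\ne0$ it equals
$w_2/w_1$. The latter is gauge invariant and, by Eq.~(\ref{mu}),
is a smooth map from all of $\Sigma$ to the Riemann sphere. Zeros
of the dipole, such as those on the axis of a double-Weyl node,
are thus removable singularities of $R$. Values on a dense subset
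of $\Sigma$ determine the whole map.

\emph{For any two admissible preparations,}
\begin{equation}\label{deg}
\deg R=C_m-C_n .
\end{equation}
\emph{For two bands this reads $N_{\rm w}=\frac12\deg R$.}

To prove this, put $\hat w=w/|w|$ and consider
\begin{equation}
\mathbf B={\rm Im}(\hat w^\dagger\nabla\hat w)
+\mathbf A_{nn}-\mathbf A_{mm}
\end{equation}
along $\Sigma$. Under $u_j\to e^{i\chi_j}u_j$, the first term
changes by $\nabla(\chi_n-\chi_m)$ and the remaining terms change
by the opposite amount. So $\mathbf B$ is globally defined, and
its curl has zero flux through $\Sigma$. The curl of the first
term is gauge invariant and can be evaluated locally with
$\hat w=(1,R)^T/\sqrt{1+|R|^2}$. This gives the two-form
$2\,d{\rm Re}R\wedge d{\rm Im}R/(1+|R|^2)^2$, whose integral over
the Riemann sphere is $2\pi$. Hence
$0=2\pi\deg R+2\pi(C_n-C_m)$, which is Eq.~(\ref{deg}).

Equivalently, for any regular value $R_0>0$ of $|R|$, the phase
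lag winds $C_m-C_n$ times along the boundary of the region
$|R|<R_0$. The proof makes no assumption on the topology of the
initial states. They may be eigenstates of other, unknown
Hamiltonians with nonzero Chern numbers.

The multifold nodes $H=g_0+\mathbf g\cdot\mathbf S$ with spin $S$
have coinciding lines, but they are covered as well. Here
$\partial_t\langle\mathbf S\rangle=\mathbf g\times\langle\mathbf S\rangle$
and
$\dot{\mathbf r}=\nabla g_0+\sum_l\langle S_l\rangle\nabla g_l$.
The ZB is therefore the same linear function of the initial
$\langle\mathbf S\rangle$ for every $S$. Any two states with
noncollinear $\langle\mathbf S\rangle$ give $\deg R=2N_{\rm w}$,
and the band with $\hat{\mathbf g}\cdot\mathbf S=j$ has Chern
number $-2jN_{\rm w}=-j\deg R$.

\subsection{The PCM of finite packets}

An experiment provides finitely many positions, each with an
error, and the ZB of a finite packet decays. We now show that the
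integer is still obtained exactly.

First we extract the amplitude of a resolved line
$\omega=\omega_{nm}$. Let $\omega_1,\dots,\omega_K$ list the other
nonzero frequencies in Eq.~(\ref{zb}), of both signs, together
with zero counted twice. Put $\tau_j=\pi/|\omega-\omega_j|$ and
$T=\sum_j\tau_j$. For each subset $I\subseteq\{1,\dots,K\}$ put
$t_I=\sum_{j\in I}\tau_j$. From the measured positions
$\tilde x_\alpha$ we form
\begin{equation}\label{filter}
\tilde Z_\alpha=2^{-K}\sum_Ie^{-i\omega t_I}\tilde x_\alpha(t_I).
\end{equation}
This operation maps $e^{i\omega't}$ to
$\prod_j\frac12[1+e^{i(\omega'-\omega)\tau_j}]$. The product
equals one at $\omega'=\omega$ and vanishes at every $\omega_j$.
Its zero at $\omega'=0$ is at least double, so both the offset and
the drift are removed. Applied to Eq.~(\ref{zb}), it therefore
returns $Z_\alpha$ exactly. The moduli of its weights sum to one,
so it does not amplify errors. For two bands it uses only five
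positions $x_l=\tilde x(l\pi/2\omega)$ besides the initial one:
\begin{equation}
\tilde Z=\tfrac18(x_0-ix_1-2x_2+2ix_3+x_4-ix_5).
\end{equation}

Next, Appendix B shows that for $0\le t\le T$ the finite width
changes the PCM by at most
\begin{equation}\label{width}
|\bar x-x|\le\epsilon_L=
\frac{v_1^3T^3+\frac94v_1v_2T^2+\frac34v_3T}{L^2}.
\end{equation}

Finally, let $\lambda$ bound the operator norm of the derivative
of each $\varrho_\alpha$ along $\Sigma$, so that $\lambda=0$ for
constant spinors. Divide $\Sigma$ into positively oriented
triangles $(abc)$ with
\begin{equation}\label{mesh}
\text{edge length}\le\frac{\mu}{3\sqrt p\,(\lambda+v_1/\Delta)},
\quad
\text{area}\le\frac{\Delta^2}{8v_1^2},
\end{equation}
and release packets at the vertices only.

\emph{Suppose that the preparations are admissible and that each
position is measured with error at most $\eta$. Suppose also that
at each vertex the line is resolved and}
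\begin{equation}\label{noise}
\sqrt p\,(\eta+\epsilon_L)\le|Z|/4 .
\end{equation}
\emph{Then, with $\arg$ taken in $(-\pi,\pi]$,}
\begin{equation}\label{nu}
C_m-C_n=\frac1{2\pi}\sum_{(abc)}\arg\big[
(\tilde Z_a^\dagger\tilde Z_b)(\tilde Z_b^\dagger\tilde Z_c)
(\tilde Z_c^\dagger\tilde Z_a)\big],
\end{equation}
\emph{where $\tilde Z_a\in\mathbb C^p$ is the vector measured at
vertex $a$.}

The proof is in Appendix C. Equation (\ref{nu}) has no error term,
although the amplitudes may be wrong by $25\%$. It is unchanged
when each $\tilde Z_a$ is multiplied by its own nonzero complex
number. The imaging axis, the magnification and the origin of time
may therefore be unknown and may vary from vertex to vertex,
provided the $p$ preparations share them. The quantities
$v_j,\Delta,\lambda,\mu$ enter only the sufficient conditions, and
not the formula itself.

The differences determine the individual Chern numbers.
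\emph{Let $H$ and $\Sigma$ be real analytic, and let all lines be
resolved at one point of $\Sigma$. Then, for almost every pair of
constant pure spinors, finitely many positions of sufficiently
wide packets, measured with sufficiently small error, determine
all of $C_1,\dots,C_M$.} This remains true when some transitions
are forbidden everywhere. If lines coincide throughout $\Sigma$,
almost any weak constant perturbation of $H$ resolves them without
changing the $C_n$. Both facts are proved with the statement in
Appendix D. For $M>2$ we assume that each line can be assigned to
its pair of bands, which requires the energies but not the
eigenvectors.

\subsection{The PCM for a single preparation}

The number of preparations cannot be reduced to one, even if all
three coordinates are recorded at all times and everywhere on
$\Sigma$. Let $\zeta=e^{i\phi}\tan(\theta/2)$ be the stereographic
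coordinate of $\hat{\mathbf g}$. With
$u_+\propto(1,\zeta)^T$ and $u_-\propto(-\zeta^*,1)^T$ one finds
\begin{equation}
\mathbf A_{+-}=-i\nabla\zeta^*/(1+|\zeta|^2).
\end{equation}
Let $\xi$ be the stereographic coordinate of $\hat{\mathbf k}$.
For $N\ge1$ define a node $H_N$ of charge $N$ by $g_0=0$,
$|\mathbf g|=|\mathbf k|$ and $\zeta=\xi^N$. The dipole of $H_1$
vanishes nowhere, and
$\mathbf A^{(N)}_{+-}=f\mathbf A^{(1)}_{+-}$ with
\begin{equation}
|f|=N|\xi|^{N-1}\frac{1+|\xi|^2}{1+|\xi|^{2N}}\le N .
\end{equation}
Prepare $H_N$ with equal band populations and any smooth coherence
$w$ with $|w|\le1/(2N)$. Prepare $H_1$ with equal populations and
coherence $fw$, which is a valid state since $|fw|\le1/2$. In
Eq.~(\ref{zb}) both drifts vanish and the oscillating terms agree.
Charges $N$ and $1$ thus give identical $\mathbf r(\mathbf k,t)$.

For two bands, one preparation does suffice if $\mathbf s$ is
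known to be constant and of a given nonzero length. The ZB traces
an ellipse whose oriented area, by Eqs.~(\ref{berry}) and
(\ref{zb}), is
\begin{equation}
\mathbf a=-2\pi i|w|^2\mathbf A_{+-}\times\mathbf A_{-+}
=\frac\pi2|\mathbf s\times\hat{\mathbf g}|^2\,\bm\Omega_- .
\end{equation}
This is the counterpart, for the trajectory, of the operator
identity of Ref.~\cite{Predin}. Now
$2\bm\Omega_-\cdot d\mathbf S$ is the signed solid angle swept by
$\hat{\mathbf g}$, and $|\mathbf s\times\hat{\mathbf g}|^2$
integrates to $8\pi|\mathbf s|^2/3$ over the unit sphere.
Therefore
\begin{equation}
\oint_\Sigma\mathbf a\cdot d\mathbf S
=\frac{2\pi^2}{3}|\mathbf s|^2N_{\rm w},
\end{equation}
so the flux of the ZB area is quantized for every constant pure
spinor.

\subsection{The PCM in the WSM and BI phases}

For the full lattice model (\ref{lattice}), the sum in
Eq.~(\ref{nu}) can be evaluated in closed form with the exact
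amplitudes. Take $\mathbf s_1=\hat{\mathbf x}$ and
$\mathbf s_2=\hat{\mathbf y}$. Then
$w\propto(1-\zeta^2,\,i+i\zeta^2)^T$, which a constant unitary
matrix turns into a multiple of $(1,\zeta^2)^T$.

Write $\mathbf k=(0,\pi/2,k_0)+\mathbf q$ with $0<k_0<\pi$, and
use the seven vertices of a pentagonal bipyramid. Its apexes are
$\mathbf q=(0,0,\pm q_0)$ with $0<q_0<\min(k_0,\pi-k_0)$. Its
equator is given by $q_z=0$ and
$\sin q_x+i\sin q_y=b\,e^{2\pi ij/5}$, with $0<b<1$ and
$|q_{x,y}|<\pi/2$. We record $x$ at the apexes and $z$ on the
equator, so that all seven dipoles are nonzero.

In the WSM phase choose $\cos k_0=-\varepsilon/2J$. Then
$\zeta=\infty$ at the upper apex, $\zeta=0$ at the lower apex, and
$\zeta=-ie^{2\pi ij/5}$ on the equator. Each of the ten faces
contributes $\arg(1+e^{-4\pi i/5})=-2\pi/5$. The sum gives
$N_{\rm w}=-1$, in agreement with
$\det(\partial\mathbf g/\partial\mathbf k)=-8J^3\sin k_0$ at the
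node. In the BI phase $g_z$ has a fixed sign, so the two apexes
have the same $\zeta$. The upper and lower faces then cancel in
pairs and $N_{\rm w}=0$. Seven momenta thus give the right integer
in both phases, and the sufficient condition (\ref{mesh}) is far
from necessary.

\section{Conclusion}

We have shown that the PCM determines the integer charge of a band
node for any number of bands, with no low-energy expansion and no
knowledge of the Bloch states or initial spinors. Two admissible
preparations suffice, while one unknown preparation does not. The
result is exact for finite packets, finite times and bounded
measurement errors, and it applies equally to two-dimensional
Chern bands. Compared with the single packet of Ref.~\cite{Li},
the cost is a scan over several momenta; Sec.~III\,A shows that
centered packets alone cannot succeed in general. Our constants
are not optimized. Interactions, and bands that remain degenerate
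on $\Sigma$, are not treated.

\section{Appendix}

\subsection{The chirality of a linear node}

For the Hamiltonian (\ref{linear}) put $\mathbf g=V\mathbf k$,
$E=|\mathbf g|$, $\Pi=\hat{\mathbf g}\hat{\mathbf g}^T$ and
$F=\sin^2(Et)/E^2$. The Bloch vector obeys
$\dot{\mathbf s}=2\mathbf g\times\mathbf s$, and the velocity is
$\mathbf v_0+V^T\mathbf s(t)$. Integration gives
$\mathbf r=\mathbf v_0t+V^T\mathbf m$, where
\begin{equation}\tag{A1}
\mathbf m=t\,\Pi\mathbf s+\frac{\sin2Et}{2E}(1-\Pi)\mathbf s
+F\,\mathbf g\times\mathbf s
\end{equation}
and $\mathbf s$ is the initial value.

Let $\langle\cdot\rangle$ denote the average over the centered
packet. In the variable $\mathbf g$ its weight is proportional to
$e^{-\kappa E^2}$, with $\kappa=L^2|V^{-1}\hat{\mathbf g}|^2$. The
weight is even, so the last term of Eq.~(A1) averages to zero.
Along each ray,
\begin{equation}\tag{A2}
\frac{\int_0^\infty E^2e^{-\kappa E^2}\frac{\sin2Et}{2E}\,dE}
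{\int_0^\infty E^2e^{-\kappa E^2}dE}=t\,e^{-t^2/\kappa}.
\end{equation}
Thus $\bar{\mathbf r}(t)=\mathbf v_0t+tV^TW\mathbf s$, with
$W=\langle\Pi+e^{-t^2/\kappa}(1-\Pi)\rangle$. The replacement
$V\to\mathsf MV$ sends $W$ to $\mathsf MW\mathsf M$. It leaves
$\bar{\mathbf r}$ unchanged when $\mathsf M\mathbf s=\mathbf s$,
as claimed in Sec.~III\,A. Moreover,
\begin{equation}\tag{A3}
\begin{split}
&\bar{\mathbf r}(2t)-2\bar{\mathbf r}(t)=-V^TP\mathbf s,\\
&P=2t\big\langle(e^{-t^2/\kappa}-e^{-4t^2/\kappa})(1-\Pi)\big\rangle .
\end{split}
\end{equation}

The curl commutes with the Gaussian convolution, and
$\nabla_{\mathbf k}\times V^T\mathbf m
=(\det V)V^{-1}\nabla_{\mathbf g}\times\mathbf m$. The first two
terms of Eq.~(A1) are even, so their curl averages to zero. The
curl of the third term is
$-2F\mathbf s-E(\partial_EF)(1-\Pi)\mathbf s$, and
$2F+E\partial_EF=t\sin(2Et)/E$. Using Eq.~(A2) again,
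\begin{equation}\tag{A4}
\begin{split}
&\nabla_{\mathbf k}\times\bar{\mathbf r}(t)
=-(\det V)V^{-1}Q\mathbf s,\\
&Q=2\big\langle F\,\Pi+t^2e^{-t^2/\kappa}(1-\Pi)\big\rangle .
\end{split}
\end{equation}
The scalar product in Eq.~(\ref{screw}) is therefore
$(\det V)\,\mathbf s^TPQ\mathbf s$. For $t>0$ both $P$ and $Q$ are
positive definite. The weight is invariant under reversal of each
principal axis of $VV^T$, so $P$ and $Q$ are both diagonal in
those axes. Hence $\mathbf s^TPQ\mathbf s>0$, which proves
Eq.~(\ref{screw}).

\subsection{The effect of a finite width}

Let $\partial$ be the derivative along a unit vector in momentum
space. Duhamel's formula gives
\begin{equation}\tag{B1}
\|\partial e^{\pm iHt}\|\le v_1t,\quad
\|\partial^2e^{\pm iHt}\|\le v_1^2t^2+v_2t .
\end{equation}
By the product rule,
\begin{equation}\tag{B2}
\|\partial^2[e^{iHt}(\partial_xH)e^{-iHt}]\|
\le4v_1^3t^2+6v_1v_2t+v_3 .
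\end{equation}
Integrating over time, we find for $t\le T$ that
\begin{equation}\tag{B3}
\|\partial^2D_x\|\le\tfrac43v_1^3T^3+3v_1v_2T^2+v_3T .
\end{equation}
Now expand $D_x(\mathbf k+\mathbf q,t)$ in Eq.~(\ref{pcm}). The
linear term averages to zero, and the remainder is at most $q^2/2$
times the bound (B3). Since $\langle q^2\rangle=3/(2L^2)$,
Eq.~(\ref{width}) follows. Only the mean and variance of the
momentum distribution were used, so the packet need not be
Gaussian.

\subsection{Derivation of the discrete formula}

Choose arbitrary phases for $u_n$ and $u_m$ at each vertex. By
Eqs.~(\ref{filter}), (\ref{width}) and (\ref{noise}),
$|\tilde Z_a-Z_a|\le|Z_a|/4$ and $Z_a\ne0$. The vector
$Y_a=\tilde Z_a/A^x_{nm}(a)$ thus obeys $|Y_a-w_a|\le|w_a|/4$. We
measure angles in $\mathbb C^p$ by regarding it as
$\mathbb R^{2p}$. The angle between $Y_a$ and $w_a$ is then at
most $\arcsin\frac14$. Replacing $\tilde Z$ by $Y$ does not change
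the phases in Eq.~(\ref{nu}).

Parallel transport $u_n$ and $u_m$ along an edge from $a$ to $b$.
They arrive as $e^{i\gamma_n}u_n(b)$ and $e^{i\gamma_m}u_m(b)$.
Hence $w$ arrives as $e^{i\gamma_{ab}}w_b$, with
$\gamma_{ab}=\gamma_n-\gamma_m$. During the transport,
first-order perturbation theory gives $\|u_j'\|\le v_1/\Delta$,
where the prime denotes the derivative with respect to arc length.
Since $w_\alpha=\langle u_m|(\varrho_\alpha-\frac12)|u_n\rangle$
and $\|\varrho_\alpha-\frac12\|\le\frac12$, we have
\begin{equation}\tag{C1}
|w'|\le\sqrt p\,(\lambda+v_1/\Delta).
\end{equation}
The unit vector $\hat w$ moves with speed at most $|w'|/\mu$. By
Eq.~(\ref{mesh}), it turns through at most $1/3$ along the edge.
The angle between $Y_a$ and $e^{i\gamma_{ab}}Y_b$ is therefore at
most
\begin{equation}\tag{C2}
\beta=\tfrac13+2\arcsin\tfrac14<0.84 .
\end{equation}
Their normalized inner product has real part at least $\cos\beta$
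and modulus at most one. It follows that
\begin{equation}\tag{C3}
\delta_{ab}=\arg(e^{i\gamma_{ab}}Y_a^\dagger Y_b)
\end{equation}
is well defined, with $|\delta_{ab}|\le\beta$ and
$\delta_{ba}=-\delta_{ab}$.

Let $\Phi_{abc}$ be the flux of $\bm\Omega_n-\bm\Omega_m$ through
a triangle. By Stokes' theorem,
$\gamma_{ab}+\gamma_{bc}+\gamma_{ca}=\Phi_{abc}$ modulo $2\pi$.
Hence, modulo $2\pi$,
\begin{equation}\tag{C4}
\begin{split}
&\arg[(Y_a^\dagger Y_b)(Y_b^\dagger Y_c)(Y_c^\dagger Y_a)]\\
&\qquad=\delta_{ab}+\delta_{bc}+\delta_{ca}-\Phi_{abc}.
\end{split}
\end{equation}
Every component of $\bm\Omega_j$ is at most $2(v_1/\Delta)^2$ in
modulus, so Eq.~(\ref{mesh}) gives $|\Phi_{abc}|\le1/2$. The right
side of Eq.~(C4) then has modulus below $3\times0.84+0.5<\pi$.
Equation (C4) is therefore an equality of real numbers.

In the sum over triangles each edge occurs once in each direction,
so the $\delta$'s cancel. What remains is
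$-\sum\Phi_{abc}=2\pi(C_m-C_n)$, which proves Eq.~(\ref{nu}).

\subsection{The Chern numbers of all bands}

\emph{Admissibility.} For constant pure spinors $\psi_1,\psi_2$ we
have
$w_\alpha=\langle u_m|\psi_\alpha\rangle\langle\psi_\alpha|u_n\rangle$.
A common zero at $\mathbf k$ requires $\psi_1\perp u_i(\mathbf k)$
and $\psi_2\perp u_j(\mathbf k)$ for some $i,j\in\{n,m\}$. For
each $i,j$, such triples $(\mathbf k,\psi_1,\psi_2)$ form a
submanifold of real codimension four in
$\Sigma\times\mathbb{CP}^{M-1}\times\mathbb{CP}^{M-1}$. Its
dimension is two less than that of the space of spinor pairs, so
its projection onto that space has measure zero. There are
finitely many pairs of bands. Almost every pair of spinors is
therefore admissible for all of them at once.

\emph{Choice of vertices.} Call two bands linked if the vector
$\mathbf A_{nm}$ is not identically zero on $\Sigma$. The
functions $|\mathbf A_{nm}|^2$ and $\omega_{nm}-\omega_{n'm'}$ are
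real analytic on the connected surface $\Sigma$. For a linked
pair, the dipole is therefore nonzero and the line resolved on an
open dense set. Take a triangulation that satisfies
Eq.~(\ref{mesh}) strictly, and move its vertices slightly into
this set. At each vertex record a coordinate with $Z\ne0$. There
are finitely many vertices, so Eq.~(\ref{noise}) holds for large
$L$ and small $\eta$. Equation (\ref{nu}) then gives $C_m-C_n$ for
every linked pair.

\emph{Sum rule.} Let $G$ be a connected component of the graph of
linked bands. In the sum of Eq.~(\ref{berry}) over $n\in G$, terms
with $m\notin G$ vanish and terms with $m\in G$ cancel in pairs.
Thus $\sum_{n\in G}C_n=0$, and for $n\in G$,
\begin{equation}\tag{D1}
C_n=\frac1{|G|}\sum_{m\in G}(C_n-C_m).
\end{equation}
Each difference on the right is a sum of measured differences
along a path in $G$.

\emph{Coinciding lines.} Let $H'$ be a constant Hermitian matrix
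with $\|H'\|<\Delta/2$. The gaps of $H+\tau H'$ on $\Sigma$ stay
open for $0\le\tau\le1$, so $H+H'$ has the same Chern numbers as
$H$. A coincidence of two lines confines the eigenvalues to a
finite union of hyperplanes, and the Hermitian matrices with such
spectra have measure zero. For almost every such $H'$, all lines
of $H+H'$ are therefore resolved at a given point of $\Sigma$, and
the preceding argument applies to $H+H'$.

\end{document}
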